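\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Smallness of arithmetic fundamental groups\\ via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Faltings and Harada--Hiranouchi
that an arithmetic scheme has finitely many \'etale coverings of each degree.
It applies the classical Hermite--Minkowski theorem at one rational point
and Liouville's theorem on one complex line.
No finiteness theorem for geometric fundamental groups of higher dimensional
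varieties is needed.
The case of varieties over finite fields is discussed briefly.
\end{abstract}

\section{Introduction}

By the Hermite--Minkowski theorem, only finitely many number fields of
bounded degree are unramified outside a given finite set of primes.
Call a profinite group \emph{small} if it has finitely many open subgroups
of each index. The theorem then says that $\pi_1(\Spec\bZ[1/N])$ is small
for every integer $N\neq0$. This note gives a short proof of the following
generalization.

\begin{main}[Th.\ \ref{thm:small}]
Suppose that $X$ is a connected scheme of finite type over $\bZ$, each of
whose irreducible components dominates $\Spec\bZ$. Then $X$ has finitely many
\'etale coverings of each degree; that is, $\pi_1(X)$ is small.
\end{main}

The scheme $X$ need not be reduced, irreducible, normal or separated.
The proof occupies Section~\ref{sec:small} and has two steps.
First, a covering of a hypersurface complement in affine space is determined
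by two actions on one fiber: that of the Galois group of a rational point,
and that of the loops in a generic complex line through the point.
This comes down to the fact that an entire function of polynomial growth
is a polynomial. Second, the coverings of $X$ of degree $n$ which split over
fixed finite extensions of its function fields are distinguished by open and
closed subsets of a single Noetherian scheme.
Section~\ref{sec:modulus}, which is not needed for the theorem,
applies the second step to varieties over finite fields.

The theorem is due to S.~Harada and T.~Hiranouchi (\cite{HH}, Th.~2.9).
As they report, G.~Faltings had sketched the smooth affine case
(\cite{F}, Sect.~2). These two proofs are the ones quoted in later work
such as \cite{Hi} and \cite{RR}, and we know of no other.
The proof in \cite{HH} rests on four results:
\begin{enumerate}
\item the topological finite generation of the geometric fundamental group
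 of a variety of characteristic $0$ (\cite{SGA7}, Exp.~II, Th.~2.3.1);
\item the homotopy exact sequence of a smooth morphism;
\item the smallness of an extension of a small group by a small group;
\item effective descent, and the resulting description of fundamental groups.
\end{enumerate}
The first is the deepest. It is usually obtained from resolution of
singularities or alterations, or from the triangulation of complex varieties
and a comparison theorem. Section~\ref{sec:small} uses none of the four,
nor the Riemann existence theorem, nor any Bertini or Lefschetz theorem.
Its only topology is that of the plane with finitely many punctures.

Several of the ideas are borrowed. The division into an arithmetic and a
geometric part is that of the earlier work, and the use of a rational point
to separate the parts is standard. The argument that a single-valued
algebraic function is rational goes back to Puiseux and Hermite \cite{He}.
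Taking generators from a generic line is Zariski's idea \cite{Z}.
Lemma~\ref{lem:split} is a form of the easy, fully faithful half of descent
(\cite{SGA1}, Exp.~IX, Sect.~3), and descent serves the same purpose in
\cite{HH}. The main simplification is Lemma~\ref{lem:line}, where one power
series accounts at once for the passage from $\bC$ to $\bQ$, from a line to
the whole space, and from topology to algebra.

In what follows, a \emph{covering} is a finite \'etale morphism, and
coverings are counted up to isomorphism. Given $\Spec L\to X$ with $L$ a
field, a covering of $X$ \emph{splits over $L$} if its pull-back is a
disjoint union of copies of $\Spec L$. We use the elementary properties of
\'etale morphisms and the correspondence between coverings and finite
$\pi_1$-sets (\cite{SGA1}, Exp.~I and~V). In particular, the locus where two
$X$-morphisms to a covering of $X$ agree is open and closed.

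\section{Smallness for arithmetic schemes}
\label{sec:small}

We quote two classical theorems.

\smallskip\noindent
\textbf{Hermite--Minkowski} (\cite{N}, Chap.~III, Th.~2.13).
For integers $N\ne0$ and $n\ge 1$, only finitely many number fields in $\bC$
have degree at most $n$ and are unramified at all primes not dividing $N$.
Hence $\Gamma_N:=\pi_1(\Spec\bZ[1/N])$ has finitely many continuous
homomorphisms to any given finite group.

\smallskip\noindent
\textbf{Finiteness of normalization} (\cite{Stacks}, Tag 0335).
If a domain $R$ is finitely generated over $\bZ$, then its integral closure
in a finite extension of its fraction field is a finite $R$-module.

\smallskip
We begin with the complement of a hypersurface.
Write $t=(t_1,\dots,t_d)$ with $d\ge0$, take $f\in\bZ[t]$ with
$N:=f(0)\neq0$, and put
\[
 A=\bZ[t,1/f],\qquad U=\Spec A .
\]
Choose $a\in\bC^d$ with coordinates algebraically independent over $\bQ$,
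and put
\[
 D=\{z\in\bC \mid f(za)\neq0\}.
\]
This is the complement of $r\le\deg f$ points in $\bC$, and it contains $0$.
For a covering $Y=\Spec B$ of $U$, consider
\[
 Y_D=\{(z,y)\in D\times Y(\bC)\mid y\text{ lies over }za\}
\]
with the classical topology. Near each point of $D$, the pull-back of $Y$
along $z\mapsto za$ is defined by a monic polynomial with simple roots whose
coefficients are regular functions of $z$. By the implicit function theorem,
$Y_D\to D$ is a topological covering, and $z\mapsto b(s(z))$ is holomorphic
for every $b\in B$ and every continuous section $s$.

\begin{lemma}\label{lem:line}
Let $Y=\Spec B$ be a connected covering of $U$. If $Y_D\to D$ has a
continuous section $s$ such that $s(0)$ is a $\bQ$-rational point of $Y$,
then $Y$ has degree $1$.
\end{lemma}

\begin{proof}
Since $f(0)\ne0$, we have $A\subset\bQ[[t]]$. As $B$ is \'etale over $A$,
the point $s(0):B\to\bQ$ lifts to an $A$-algebra homomorphism
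\[
 \varphi:B\to\bQ[[t]],\qquad \varphi(b)=\sum_{k\ge0}b_k ,
\]
where $b_k\in\bQ[t]$ is homogeneous of degree $k$.
The ring $B$ is a domain, because $Y$ is connected and \'etale over the
normal scheme $U$. It is integral over $A$, so each of its nonzero ideals
contains a nonzero element of $A$. Thus $\varphi$ is injective.

For $b\in B$, the Taylor series of $b(s(z))$ at $0$ is
\begin{equation}\label{eq:taylor}
 \sum_{k\ge0}b_k(a)\,z^k .
\end{equation}
Indeed, make $\bC[[z]]$ an $A$-algebra by $t\mapsto za$. The Taylor series
and the series \eqref{eq:taylor} define two $A$-algebra homomorphisms
$B\to\bC[[z]]$. Both reduce to $s(0)$ modulo $z$, so they are equal.

Now let $b\in B$ be integral over $\bZ[t]$, say
$b^m+c_1b^{m-1}+\dots+c_m=0$ with $c_i\in\bZ[t]$. Then
\[
 |b(s(z))|\le 1+\max_i|c_i(za)|\qquad(z\in D).
\]
Hence the singularities of $b(s(z))$ at the punctures are removable,
and by Liouville's theorem this function is a polynomial.
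So $b_k(a)=0$ for all large $k$. By the choice of $a$ this forces $b_k=0$
for all large $k$, that is, $\varphi(b)\in\bQ[t]$.

Every element of $B$ becomes integral over $\bZ[t]$ after multiplication by
a power of $f$. Therefore $\varphi$ embeds $B$ in the fraction field $\bQ(t)$
of $A$, and the degree is $1$.
\end{proof}

The origin is a morphism $\Spec\bZ[1/N]\to U$. With $0\in U(\bC)$ as base
point, it induces a homomorphism $\Gamma_N\to\pi_1(U)$.

\begin{proposition}\label{prop:U}
The group $\pi_1(U)$ is topologically generated by the image of\/ $\Gamma_N$
and $r$ further elements. Consequently $U$ has finitely many coverings of
each degree.
\end{proposition}

\begin{proof}
By definition, $\pi_1(U)$ is the automorphism group of the functor sending a
covering $Y$ to its set of complex points over $0$. This set is also the
fiber of $Y_D\to D$ over $0$. Choose $r$ loops generating the topological
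fundamental group of $(D,0)$. Lifting them to $Y_D$ permutes the fiber,
functorially in $Y$, and so defines elements
$\gamma_1,\dots,\gamma_r\in\pi_1(U)$.

Let $H$ be an open subgroup containing the $\gamma_i$ and the image of
$\Gamma_N$. It is the stabilizer of a point $y$ in the fiber of a connected
covering $Y$ of degree $(\pi_1(U):H)$. Being fixed by $\Gamma_N$, the point
$y$ is $\bQ$-rational. Being fixed by the $\gamma_i$, it lies on a
continuous section of $Y_D\to D$. Lemma~\ref{lem:line} gives $H=\pi_1(U)$.
A closed subgroup of a profinite group is the intersection of the open
subgroups containing it, so the first assertion follows.

A covering of degree $n$ is given by a continuous homomorphism from
$\pi_1(U)$ to the symmetric group $S_n$. This is determined by the images of
the $\gamma_i$ and by the induced homomorphism $\Gamma_N\to S_n$.
There are at most $(n!)^r$ choices for the former, and finitely many for the
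latter by Hermite--Minkowski.
\end{proof}

Next we show that finiteness can be tested at the generic points.

\begin{lemma}\label{lem:split}
Let $X$ be of finite type over $\bZ$. For the generic point $\eta$ of each
irreducible component, fix a finite extension $L_\eta$ of its residue field.
Then, for each $n$, only finitely many coverings of $X$ of degree $n$ split
over all the $L_\eta$.
\end{lemma}

\begin{proof}
Let $Z_\eta$ be the normalization in $L_\eta$ of the reduced closure of
$\eta$, and put $Z=\coprod_\eta Z_\eta$. Then $Z\to X$ is finite and
surjective.

Let $Y$ be a covering as in the statement. Its $n$ points over
$\Spec L_\eta$ extend to $X$-morphisms $Z_\eta\to Y$, because $Y$ is finite
over $X$ and $Z_\eta$ is normal. No two of these agree anywhere, because
$Z_\eta$ is connected. We thus obtain $X$-morphisms $s_1,\dots,s_n:Z\to Y$
whose values at any geometric point of $Z$ enumerate the corresponding
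fiber of $Y$. The loci
\[
 R_{ij}=\{(z,w)\in Z\times_XZ\mid s_i(z)=s_j(w)\}\qquad(1\le i,j\le n)
\]
are open and closed. The Noetherian scheme $Z\times_XZ$ has only finitely
many open and closed subsets, so it suffices to show that the family
$(R_{ij})$ determines $Y$.

Suppose that $Y'$ and $s'_1,\dots,s'_n$ give the same family.
The images $E_{ij}$ of the finite morphisms $(s_i,s'_j):Z\to Y\times_XY'$
are closed, and they cover $Y\times_XY'$. If $E_{ii}$ meets $E_{jk}$, there
is a geometric point $(z,w)$ of $Z\times_XZ$ with
\[
 s_i(z)=s_j(w),\qquad s'_i(z)=s'_k(w).
\]
The first equation says that $(z,w)$ lies in $R_{ij}$, whence
$s'_i(z)=s'_j(w)$. The second then gives $j=k$.
Thus the closed set $E=\bigcup_iE_{ii}$ has the closed complement
$\bigcup_{j\ne k}E_{jk}$. As an open and closed subscheme of $Y\times_XY'$,
it is a covering of $X$. Each of its geometric fibers is the graph of a
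bijection $s_i(z)\mapsto s'_i(z)$. Hence the projections $E\to Y$ and
$E\to Y'$ are isomorphisms.
\end{proof}

The theorem now follows by clearing denominators.

\begin{theorem}\label{thm:small}
Suppose that $X$ is a connected scheme of finite type over $\bZ$, each of
whose irreducible components dominates $\Spec\bZ$. Then $X$ has finitely many
coverings of each degree, and $\pi_1(X)$ is small.
\end{theorem}

\begin{proof}
Fix $n$, and let $\eta$ be the generic point of a component of $X$, with
residue field $K$. By Lemma~\ref{lem:split}, it suffices to find a finite
extension of $K$ over which all coverings of $X$ of degree $n$ split.

The field $K$ is finitely generated of characteristic $0$. Write
$K=\bQ(t)(\theta)$, where $t=(t_1,\dots,t_d)$ is a transcendence basis and
$\theta$ has minimal polynomial $P$ of degree $\delta$ over $\bQ(t)$.
Let $\Spec R$ be an affine neighborhood of $\eta$, and let
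$x_1,\dots,x_m\in K$ be the images of generators of the ring $R$.
Choose a nonzero $f\in\bZ[t]$ such that $A=\bZ[t,1/f]$ contains the
coefficients of $P$, the inverse of its discriminant, and the coordinates of
the $x_i$ in the basis $1,\theta,\dots,\theta^{\delta-1}$.
After translating $t$ by a vector in $\bZ^d$, we may assume $f(0)\ne0$.
Then $V=\Spec A[\theta]$ is a covering of $U=\Spec A$ with generic fiber
$\Spec K$, and $\Spec K\to X$ extends to a morphism $V\to X$.

By Proposition~\ref{prop:U}, $U$ has finitely many coverings of degree
$n\delta$. Choose a finite extension $L$ of $K$ over which they all split.
Let $Y\to X$ be a covering of degree $n$, with fiber $\Spec M$ at $\eta$.
Then $Y\times_XV\to U$ is a covering of degree $n\delta$ with generic fiber
$\Spec M$, so $M\otimes_{\bQ(t)}L\simeq L^{n\delta}$. Its quotient
$M\otimes_KL$ is therefore a product of copies of $L$. Thus $Y$ splits
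over $L$, as required.

Every open subgroup of index $n$ in $\pi_1(X)$ is the stabilizer of a point
in the fiber of a covering of degree $n$. Hence $\pi_1(X)$ is small.
\end{proof}

\section{Coverings with modulus}
\label{sec:modulus}

Lemma~\ref{lem:split} holds in any characteristic, and it also shortens the
proof of the companion result over finite fields (\cite{HH}, Th.~3.6).
Here we have no substitute for Lemma~\ref{lem:line}, and we quote the same
two finiteness theorems as \cite{HH}:
\begin{itemize}
\item[(a)] A connected proper scheme over an algebraically closed field has
 a topologically finitely generated fundamental group
 (\cite{SGA1}, Exp.~X, Th.~2.9).
\item[(b)] A global function field has finitely many separable extensions of
 bounded degree and discriminant (\cite{G}, Th.~8.23.5).
\end{itemize}

Let $X$ be connected, separated and of finite type over a finite field $k$.
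A \emph{modulus} $\m$ assigns an integer $m_{C,v}\ge0$ to each integral closed
curve $C\subset X$ and each place $v$ of $k(C)$ outside the normalization
of $C$. A covering is \emph{bounded by $\m$} if, for all $C$ and $v$, the
ramification group at $v$ with upper index $m_{C,v}$ acts trivially on its
geometric fiber at the generic point of $C$. These coverings are classified
by a quotient $\pi_1(X,\m)$ of $\pi_1(X)$.

\begin{theorem}\label{thm:modulus}
If there is an \'etale morphism $X'\to X$ with dense image such that $X'$ is
proper over a curve over $k$, then $\pi_1(X,\m)$ is small for every $\m$.
\end{theorem}

\begin{proof}
Let $Y$ range over the coverings of degree $n$ bounded by $\m$.
At a closed point of $X$, the fibers of these coverings fall into finitely
many isomorphism classes, since the residue field is finite.
The same holds at the generic point of a curve $C$, by (b).
Indeed, the splitting field of the fiber has degree at most $n!$ and is
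unramified on the normalization of $C$. At any other place $v$, with
decomposition group $G$, its different has valuation
$\int_{-1}^\infty(1-1/|G^u|)\,du\le m_{C,v}+1$,
where the valuation is normalized on $k(C)$.

Let $\eta$ be the generic point of a component of $X$, and $W$ a reduced
irreducible component of $X'$ above it. Let $K$ be the function field of the
image of $W$ in the given curve. Choose a finite extension $K'/K$ and a
reduced irreducible component $T$ of $W_{K'}$ with a $K'$-rational point $x$.
Then $T$ is proper and geometrically connected over $K'$. So the sequence
\[
 \pi_1(T_{\overline{K'}})\to\pi_1(T)\to\pi_1(\Spec K')\to1
\]
is exact (\cite{SGA1}, Exp.~IX, Th.~6.1), and $x$ splits it.
By (a), $\pi_1(T)$ is topologically generated by the Galois group of $x$ and
finitely many elements. As $K'$ has transcendence degree at most $1$ over
$k$, the image of $x$ in $X$ is a closed point or the generic point of a
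curve. By the first paragraph, the coverings $Y\times_XT$ therefore fall into
finitely many classes. They all split over one finite extension of the
function field of $T$, which is finite over the residue field of $\eta$.
Lemma~\ref{lem:split} completes the proof.
\end{proof}

\begin{remark}
The density hypothesis is tacit in \cite{HH}; it is automatic when $X$ is
irreducible and $X'$ is nonempty. The arXiv text of \cite{HH}, Th.~3.6, also
asserts that the kernel of $\pi_1(X,\m)\to\pi_1(\Spec k)$ is small.
That assertion fails for the affine line with modulus $2$ at infinity.
In characteristic $p$, the equations $y^p-y=cx$ with
$c\in\overline{k}{}^{\times}$ have ramification break $1$, and they define
infinitely many characters of order $p$ of this kernel.
\end{remark}

\end{document}
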